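\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Tma{T_{\mathrm{max}}}

\begin{document}

\title[A short proof of Fujita-type blowup]{A short proof of Fujita-type blowup for a nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cazenave, Correia, Dickstein and Weissler showed that, for $\Im\kappa<0$ and $\alpha<\frac2N$, the gradient of a nontrivial global $H^1$ solution of $iu_t+\Delta u+\kappa|u|^\alpha u=0$ must grow at a certain rate. We deduce their growth estimates from a single integral inequality, which has a short elementary proof and also covers the critical power $\alpha=\frac2N$. We include a direct proof of their low energy scattering theorem.
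\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the Fujita-type theorem of Cazenave, Correia, Dickstein and Weissler~\cite{CCDW} for the equation
\begin{equation}\label{NLS}
iu_t+\Delta u+\kappa|u|^\alpha u=0,\qquad u(0)=u_0,
\end{equation}
on $\R^N$, where $\kappa\in\C$, $\alpha>0$ and $(N-2)\alpha<4$. Each $u_0\in H^1(\R^N)$ gives rise to a unique maximal solution $u\in C([0,\Tma),H^1)\cap C^1([0,\Tma),H^{-1})$, and $\Tma$ can be finite only if $\|u(t)\|_{H^1}\to\infty$ as $t\uparrow\Tma$. (See~\cite{Kato}.)

For the heat equation $u_t=\Delta u+|u|^\alpha u$ with $\alpha<\frac2N$, no positive solution is global, by Fujita's theorem~\cite{Fujita}. The main result of~\cite{CCDW} is an analogue for~\eqref{NLS} with $\Im\kappa<0$, in which blowup may take infinite time. Particular solutions that blow up in finite time have since been constructed for various powers~\cite{CMZ,CHM,KM,Kita}. As far as we know, the existence of nontrivial global solutions for $\alpha<\frac2N$ is still undecided, and no second proof of the result of~\cite{CCDW} has appeared. To state that result, we set
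\[
K(t)=\sup_{0\le s\le t}\|\nabla u(s)\|_{L^2}.
\]

\begin{thm}\label{Main}
Let $\Im\kappa<0$ and $\alpha<\frac2N$. There is $\delta=\delta(N,\alpha,\Im\kappa)>0$ such that every global $H^1$ solution $u\not\equiv0$ of~\eqref{NLS} satisfies
\begin{equation}\label{Lower}
K(t)\ge\delta\,\|u_0\|_{L^2}^{\frac{N+2}{N}}\,t^{\frac{2-N\alpha}{N\alpha}}
\end{equation}
for $t\ge t_0$, where $t_0=t_0(u_0)$ is given by~\eqref{Tzero}. With a constant $\delta>0$ depending also on $u_0$, \eqref{Lower} holds for all $t>0$. In addition,
\begin{equation}\label{Limit}
\lim_{t\to\infty}t^{-\frac{2-N\alpha}{N\alpha}}K(t)=\infty .
\end{equation}
\end{thm}

Theorem~\ref{Main} contains all that the proof of \cite[Theorem~1.1]{CCDW} establishes, but it differs from the printed statement in one respect. There, \eqref{Lower} is asserted for all $t>0$ with $\delta$ chosen before $u$, while the proof treats only times that are large in terms of $u$ (see (2.17)--(2.18) in the arXiv version). We do not prove that literal version either. By Remark~\ref{Small}, it cannot follow from estimates on $[0,t]$ alone, and it would imply finite-time blowup, which~\cite{CCDW} leaves open.

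Both \eqref{Lower} and \eqref{Limit} are read off from the following inequality, in which $\alpha$ need not be less than $\frac2N$.

\begin{thm}\label{Integral}
Let $\Im\kappa<0$, $u_0\in H^1(\R^N)\setminus\{0\}$ and $r>0$. Set
\begin{equation}\label{Radius}
\mu=\Bigl(\int_{\R^N}e^{-|x|/r}|u_0|^2\Bigr)^{\frac12},\qquad
R(t)=r+\frac3\mu\int_0^t\|\nabla u(s)\|_{L^2}\,ds .
\end{equation}
Then, for a constant $C_0=C_0(N,\alpha,\Im\kappa)$,
\begin{equation}\label{Key}
\int_0^{\Tma}R(t)^{-\frac{N\alpha}2}\,dt\le C_0\,\mu^{-\alpha}.
\end{equation}
\end{thm}

The exponent $\frac2N$ is visible in~\eqref{Key}. If $u$ is global with bounded gradient, then $R$ grows at most linearly, and the integral diverges whenever $\alpha\le\frac2N$.

As in~\cite{CCDW}, we apply H\"older's inequality to a weighted mass identity, in the tradition of Kaplan~\cite{Kaplan}. The form of~\eqref{Key} is suggested by \cite[Remark~2.2]{CCDW}, where the same integral is shown to converge for the radius of the ball carrying half of the mass; that radius is not compared there with $\nabla u$. That the gradient limits the speed of the mass is also a familiar principle, used for instance in~\cite{DWZ}. What we add is the radius~\eqref{Radius}, for which the flux costs only a fixed factor, so that the weighted mass satisfies a closed integral inequality. This replaces the threshold condition of~\cite{CCDW} and the three successive arguments built on it (for $K(t)\to\infty$, for~\eqref{Lower} and for~\eqref{Limit}), each of which has its own cut-off scale.

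The paper~\cite{CCDW} has a second result, on low energy scattering for powers above
\[
\alpha_2=\frac{8}{N+\sqrt{N^2+16N}},
\]
the positive root of $N\alpha^2+N\alpha=4$. It is independent of Theorem~\ref{Main}, and we prove it for completeness.

\begin{thm}\label{Scatt}
Let $N\ge3$, $\kappa\in\C$, $\alpha_2<\alpha<\frac4N$ and $X=H^1(\R^N)\cap L^2(\R^N,|x|^2dx)$. Let $u_0\in X$, and suppose that for one choice of sign $v_0=e^{\pm i|x|^2/4}u_0$ belongs to $H^2(\R^N)$. If $\|v_0\|_{H^2}$ is small enough in terms of $N,\alpha,\kappa$, then $\Tma=\infty$ and $e^{-it\Delta}u(t)$ converges in $X$ as $t\to\infty$.
\end{thm}

In \cite[Theorem~1.2]{CCDW} it is also assumed that $|\cdot|v_0\in H^1$. We allow both signs because the statement there has the sign $+$, while the pseudo-conformal transformation in its proof corresponds to the sign $-$. Our argument is that of~\cite{CW,CCDW}, recast as an a priori estimate in the original variables. For real $\kappa$, Dai~\cite{Dai} had already used the same exponents and an $H^2$ smallness condition, together with the dispersive estimate. For a special class of initial values, scattering holds for every $\alpha>\frac2N$, see~\cite{CN}.

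Section~\ref{Blowup} contains the proofs of Theorems~\ref{Integral} and~\ref{Main}, and Section~\ref{Low} that of Theorem~\ref{Scatt}.

\section{Blowup}\label{Blowup}

Set $b=-\Im\kappa>0$, and let $w\in W^{1,\infty}(\R^N)$ be real-valued. The imaginary part of the $H^{-1}$--$H^1$ pairing of~\eqref{NLS} with $w\overline u$ gives
\begin{equation}\label{Mass}
\frac d{dt}\int_{\R^N}w|u|^2=2\Im\int_{\R^N}\overline u\,\nabla u\cdot\nabla w+2b\int_{\R^N}w|u|^{\alpha+2}.
\end{equation}

\begin{proof}[Proof of Theorem~$\ref{Integral}$]
Let
\[
w_t(x)=e^{-|x|/R(t)},\qquad y(t)=\int_{\R^N}w_t|u(t)|^2,\qquad c_N=\int_{\R^N}e^{-|x|}\,dx .
\]
Fix $T<\Tma$. We apply~\eqref{Mass} on $[0,T]$ with the fixed weight $w_T$, and write $f(t)=\int w_T|u(t)|^2$. Since $w_t\le w_T$ for $t\le T$, we have $f(0)\ge\mu^2$ and, by H\"older's inequality,
\[
\int_{\R^N}w_T|u(t)|^{\alpha+2}\ge\int_{\R^N}w_t|u(t)|^{\alpha+2}\ge\bigl(c_NR(t)^N\bigr)^{-\frac\alpha2}y(t)^{1+\frac\alpha2}.
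\]
Moreover, $|\nabla w_T|\le w_T^{1/2}/R(T)$ and $\|\nabla u\|_{L^2}=\mu R'/3$, so that
\[
2\Bigl|\int_{\R^N}\overline u\,\nabla u\cdot\nabla w_T\Bigr|
\le\frac{R'(t)}{3R(T)}\,2\mu f^{\frac12}\le\frac{R'(t)}{3R(T)}\,(f+\mu^2).
\]
Hence~\eqref{Mass} yields
\[
\frac d{dt}\bigl[E\,(f+\mu^2)\bigr]\ge 2b\,c_N^{-\frac\alpha2}E\,R^{-\frac{N\alpha}2}y^{1+\frac\alpha2},
\qquad E(t)=\exp\frac{R(t)-r}{3R(T)} .
\]
We integrate over $(0,T)$, using $1\le E\le e^{1/3}<\frac32$, $f(0)\ge\mu^2$ and $f(T)=y(T)$. With $c=\frac43b\,c_N^{-\alpha/2}$, the result is
\begin{equation}\label{Closed}
y(T)\ge\frac{\mu^2}3+c\int_0^TR(t)^{-\frac{N\alpha}2}y(t)^{1+\frac\alpha2}\,dt,\qquad 0\le T<\Tma .
\end{equation}
Let $z(T)$ be the right-hand side of~\eqref{Closed}. Since $y$ is continuous and $y\ge z>0$, we have $z'\ge cR^{-\frac{N\alpha}2}z^{1+\frac\alpha2}$. Therefore
\[
\frac{\alpha c}2\int_0^TR(t)^{-\frac{N\alpha}2}\,dt\le z(0)^{-\frac\alpha2}-z(T)^{-\frac\alpha2}\le3^{\frac\alpha2}\mu^{-\alpha},
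\]
and~\eqref{Key} follows as $T\uparrow\Tma$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Main}$]
By uniqueness $u_0\ne0$, so we may choose $r>0$ such that $\mu=\frac12\|u_0\|_{L^2}$. Since $R$ is nondecreasing, \eqref{Key} gives
\begin{equation}\label{Two}
tR(t)^{-\frac{N\alpha}2}\le C_0\mu^{-\alpha}
\qquad\text{and}\qquad
tR(t)^{-\frac{N\alpha}2}\le2\int_{t/2}^\infty R^{-\frac{N\alpha}2}\mathop{\longrightarrow}_{t\to\infty}0 .
\end{equation}
The first inequality shows that $R(t)\ge2r$ when
\begin{equation}\label{Tzero}
t\ge t_0:=C_0\,\mu^{-\alpha}(2r)^{\frac{N\alpha}2}.
\end{equation}
For such $t$, \eqref{Radius} implies $\frac12R(t)\le R(t)-r\le3tK(t)/\mu$, that is,
\[
t^{-\frac{2-N\alpha}{N\alpha}}K(t)\ge\frac\mu6\Bigl(tR(t)^{-\frac{N\alpha}2}\Bigr)^{-\frac2{N\alpha}} .
\]
The first part of~\eqref{Two} now gives~\eqref{Lower} with $\delta=\frac16\,2^{-\frac{N+2}N}C_0^{-\frac2{N\alpha}}$, and the second gives~\eqref{Limit}. Finally, $K(t)\ge\|\nabla u_0\|_{L^2}>0$, so~\eqref{Lower} extends to $0<t\le t_0$ once $\delta$ is decreased in terms of $u_0$.
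\end{proof}

\begin{rem}
The critical power $\alpha=\frac2N$ is not covered by \cite[Theorem~1.1]{CCDW}, but there too every nontrivial solution blows up in finite or infinite time. Indeed, if $u\not\equiv0$ is global, then $R(s)\le s\,(r+3K(t)/\mu)$ for $1\le s\le t$, so by~\eqref{Key}
\[
\frac{\log t}{2(r+3K(t)/\mu)}\le\int_{\sqrt t}^{t}\frac{ds}{R(s)}\mathop{\longrightarrow}_{t\to\infty}0 .
\]
Thus $K(t)/\log t\to\infty$.
\end{rem}

\begin{rem}\label{Small}
We explain the role of $t_0$ in Theorem~\ref{Main}. By the local theory, there is $t_1>0$ such that all solutions with $\|u_0\|_{H^1}\le2$ exist and are uniformly bounded in $H^1$ on $[0,t_1]$. Since $|\nabla(|u|^\alpha u)|\le(\alpha+1)|u|^\alpha|\nabla u|$, Strichartz's estimates give $K(t_1)\le C\|\nabla u_0\|_{L^2}$, after decreasing $t_1$ if necessary. Now take
\[
u_0(x)=\lambda^{\frac N2}\varphi(\lambda x),\qquad\varphi\in H^1(\R^N),\quad\|\varphi\|_{L^2}=1 .
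\]
Then $\|u_0\|_{L^2}=1$ and $K(t_1)=O(\lambda)$ as $\lambda\downarrow0$. For any fixed $\delta>0$, inequality~\eqref{Lower} therefore fails at $t=t_1$ when $\lambda$ is small. To assert it for all $t>0$ and all global solutions, with a single $\delta$, is thus to assert in particular that these solutions blow up in finite time, whatever the profile $\varphi$.
\end{rem}

\section{Low energy scattering}\label{Low}

Under the assumptions of Theorem~\ref{Scatt}, we take as in~\cite{CCDW}
\[
\rho=\frac{N(\alpha+2)}{N+\alpha}\in(2,N),\qquad
\sigma=N\Bigl(\frac12-\frac1\rho\Bigr)=\frac{\alpha(N-2)}{2(\alpha+2)},\qquad\gamma=\frac2\sigma .
\]
The Sobolev exponent $\rho^*=\frac{N\rho}{N-\rho}$ satisfies $\frac1{\rho'}=\frac\alpha{\rho^*}+\frac1\rho$. Furthermore,
\begin{equation}\label{Exp}
\sigma(\alpha+1)<1<\alpha+\sigma(\alpha+1)=\frac{N\alpha}2-\sigma .
\end{equation}
The first inequality follows from $\alpha(N-2)<4-2\alpha$, and the second is equivalent to $\alpha>\alpha_2$.

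A pair $(q,p)$ is called admissible if $\frac2q=N(\frac12-\frac1p)\in[0,1)$. We use the following standard facts; see~\cite{Cazenave,Kato} for the first two.
\begin{itemize}
\item The dispersive estimate $\|e^{it\Delta}\varphi\|_{L^\rho}\le C|t|^{-\sigma}\|\varphi\|_{L^{\rho'}}$ holds. So does Strichartz's estimate: if $i\psi_t+\Delta\psi=F$ on an interval $I\ni s$ and $(q,p)$ is admissible, then $\|\psi\|_{L^q(I,L^p)}\le C\|\psi(s)\|_{L^2}+C\|F\|_{L^{\gamma'}(I,L^{\rho'})}$, with $C$ independent of $I$.
\item If $u_0\in X$, then $u\in C([0,\Tma),X)$, and $u$, $\nabla u$, $xu$ belong to $L^q((0,T),L^p)$ for all $T<\Tma$ and all admissible $(q,p)$.
\item (Hardy--Littlewood--Sobolev.) Convolution with $|t|^{-\sigma}$ is bounded from $L^d(\R)$ to $L^a(\R)$ if $1<d<a<\infty$ and $\frac1d=\frac1a+1-\sigma$.
\end{itemize}

\begin{proof}[Proof of Theorem~$\ref{Scatt}$]
Write $v_0=e^{-i|x|^2/(4\tau)}u_0$ with $\tau\in\{-1,1\}$, and set $\varepsilon=\|v_0\|_{H^2}$ and $g=|u|^\alpha u$. We use the classical operator (see~\cite{GV})
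\begin{equation}\label{Jop}
J(t)=x+2i(t+\tau)\nabla=2i(t+\tau)\,e^{i\frac{|x|^2}{4(t+\tau)}}\,\nabla\,e^{-i\frac{|x|^2}{4(t+\tau)}},
\end{equation}
the last form being valid for $t\ne-\tau$. For each $A\in\{1,\nabla,J\}$, we have $A(t)e^{it\Delta}=e^{it\Delta}A(0)$ and $|Ag|\le(\alpha+1)|u|^\alpha|Au|$, and
\begin{equation}\label{Duh}
Au(t)=e^{it\Delta}A(0)u_0+i\kappa\int_0^te^{i(t-s)\Delta}Ag(s)\,ds .
\end{equation}

We first treat $0\le t\le2$. Let $p=(\alpha+1)\rho'$ and $\frac{\alpha+1}q=\frac{N\alpha}4-\frac\sigma2$. Then $(q,p)$ is admissible by~\eqref{Exp}, and $\frac{\alpha+1}q<\frac1{\gamma'}$. On $I=(0,T)$ with $T<\min\{2,\Tma\}$, H\"older's inequality gives
\[
\|Ag\|_{L^{\gamma'}(I,L^{\rho'})}\le C\|u\|_{L^q(I,L^p)}^\alpha\|Au\|_{L^q(I,L^p)} .
\]
For $A=1$ and $\varepsilon$ small, Strichartz's estimate and continuity in $T$ yield $\|u\|_{L^q(I,L^p)}\le C\varepsilon$. The nonlinear term can then be absorbed for every $A$, so that
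\[
\|Au\|_{L^\infty(I,L^2)}+\|Ag\|_{L^{\gamma'}(I,L^{\rho'})}\le C\|A(0)u_0\|_{L^2}.
\]
Hence $\Tma>2$. Since $\|J(0)u_0\|_{L^2}=2\|\nabla v_0\|_{L^2}$, we also obtain
\begin{equation}\label{Early}
\|Jg\|_{L^{\gamma'}((0,2),L^{\rho'})}\le C\varepsilon .
\end{equation}

We next consider $t\ge2$. By~\eqref{Jop} and the inequalities of Gagliardo--Nirenberg and Sobolev,
\[
\|\varphi\|_{L^\rho}\le Ct^{-\sigma}\|\varphi\|_{L^2}^{1-\sigma}\|J(t)\varphi\|_{L^2}^\sigma,\qquad
\|\varphi\|_{L^{\rho^*}}\le Ct^{-1}\|J(t)\varphi\|_{L^\rho}.
\]
As $\|J_j(0)J_k(0)u_0\|_{L^2}=4\|\partial_j\partial_kv_0\|_{L^2}$, it follows that
\begin{equation}\label{Decay}
\|e^{it\Delta}J(0)u_0\|_{L^\rho}\le C\varepsilon t^{-\sigma},\qquad
V(t):=\|u(t)\|_{L^{\rho^*}}^\alpha\le Ct^{-\alpha}\|Ju(t)\|_{L^\rho}^\alpha .
\end{equation}
In addition, H\"older's inequality gives
\begin{equation}\label{Pot}
\|Ag\|_{L^{\rho'}}\le CV\|Au\|_{L^\rho}.
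\end{equation}
By~\eqref{Exp}, we may fix $a\in(\frac1\sigma,\gamma]$ so close to $\frac1\sigma$ that $\frac1\ell:=1-\sigma-\frac\alpha a$ lies in $(0,\alpha)$. Then $t^{-\sigma}\in L^a(2,\infty)$ and $t^{-\alpha}\in L^\ell(2,\infty)$. The function $Y(T)=\|Ju\|_{L^a((2,T),L^\rho)}$ is finite and continuous on $[2,\Tma)$, and~\eqref{Decay} implies
\begin{equation}\label{Vest}
\|V\|_{L^{1/(1-\sigma)}(2,T)}\le CY(T)^\alpha .
\end{equation}
Let $\frac1d=\frac1a+1-\sigma$, so that $1<d\le\gamma'$. We apply the dispersive and Hardy--Littlewood--Sobolev inequalities to~\eqref{Duh}, and use \eqref{Early}--\eqref{Vest}. This gives
\[
Y(T)\le C\varepsilon+C\|Jg\|_{L^d((0,T),L^{\rho'})}\le C\varepsilon+CY(T)^{\alpha+1}.
\]
Since $Y(2)=0$, we conclude that $Y$ is bounded if $\varepsilon$ is small. Thus $V\in L^{1/(1-\sigma)}(2,\Tma)$.

Finally, $\frac1{\gamma'}=1-\sigma+\frac1\gamma$. On $I=(T_1,T)$ with $2\le T_1<T<\Tma$, estimate~\eqref{Pot} therefore yields
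\[
\|Ag\|_{L^{\gamma'}(I,L^{\rho'})}\le C\|V\|_{L^{1/(1-\sigma)}(T_1,\Tma)}\|Au\|_{L^\gamma(I,L^\rho)} .
\]
We fix $T_1$ so that this norm of $V$ is small. Strichartz's estimate then bounds $Au$ in $L^\infty(I,L^2)$ and $Ag$ in $L^{\gamma'}(I,L^{\rho'})$, uniformly in $T$. The first bound gives $\Tma=\infty$. By the second, \eqref{Duh} and Strichartz's estimate, $A(0)e^{-it\Delta}u(t)=e^{-it\Delta}Au(t)$ is Cauchy in $L^2$ as $t\to\infty$. Since $x=J(0)-2i\tau\nabla$, it follows that $e^{-it\Delta}u(t)$ converges in $X$.
\end{proof}

\end{document}
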